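\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[An effective irrationality measure of $\zeta(2)$]{Hankel determinants\\ and an effective irrationality measure of $\zeta(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $|\zeta(2)-r/q|>q^{-4.49}$ as soon as $q$ exceeds an effectively computable bound;
the best effective exponent we know of in the literature is $4.62675$.
The same inequality holds for the fractions $r/(dq)$, where $d$ is any divisor of
$\operatorname{lcm}(1,\dots,m)^2$ and $m\le\frac34\log q$.
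\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This note is devoted to the following estimate for $\zeta(2)=\pi^2/6$.

\begin{theorem}
\label{main}
There is an effectively computable $q_0$ such that
$$
\Bigl|\zeta(2)-\frac rq\Bigr|>q^{-4.49}
$$
for all integers $r$ and $q\ge q_0$.
\end{theorem}

The irrationality exponent $\mu(\alpha)$ of an irrational number $\alpha$ is the infimum of those $\mu$
for which $|\alpha-r/q|>q^{-\mu}$ whenever $q$ is large enough. A bound for it is \emph{effective}
if the threshold for $q$ can be computed.

Hypergeometric linear forms in $1$ and $\zeta(2)$ give effective bounds.
Rhin and Viola \cite{RV} obtained $5.441243$ and Zudilin \cite{Zu14} obtained $5.095412$.
In 2026 this was lowered to $5.0193784$ by Niedbala Giraudin \cite{NG},
and to $4.62675$ by Leibtag, Barkan, Kalisch, Weinbaum, Shalyt and Kaminer \cite{LB}.

Without effectivity the picture is different. The equality $\mu(\pi)=2$ is proved in \cite{OA}
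by an argument of Roth's type, which starts from many hypothetical approximations.
A later theorem of OpenAI, quoted in \cite[Section~4]{MG}, asserts that the exponent is $2$ for every real irrational number
in the field generated by iterated integrals on algebraic curves, and $\zeta(2)$ is such a number.
We know that theorem only from the quotation, which makes no claim of effectivity, and we do not use it.
Granting it, what is new in Theorem~\ref{main} is that the exponent $4.49$ comes with a computable $q_0$.

We actually prove more. Write $D_m=\operatorname{lcm}(1,2,\dots,m)$.

\begin{theorem}
\label{uniform}
There is an effectively computable $q_0$ such that
$$
\Bigl|\zeta(2)-\frac r{dq}\Bigr|>q^{-4.49}
$$
for all integers $r$, $q\ge q_0$ and $1\le m\le\frac34\log q$, and all positive divisors $d$ of $D_m^2$.
\end{theorem}

The factor $d$ may be as large as $q^{3/2+o(1)}$. Once $d\ge q^{5/4}$, the lower bound exceeds $(dq)^{-1.996}$,
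so Theorem~\ref{uniform} is not a consequence of $\mu(\zeta(2))=2$, even in an ineffective form.
Approximations whose denominators contain large factors of this kind were studied by Fischler \cite{Fi}
and by Dauguet and Zudilin \cite{DZ}. Theorem~\ref{main} also gives the effective bound
$\mu(\pi\sqrt c)\le8.98$ for every positive rational~$c$.

We keep the Barnes integral of the first construction in \cite{Zu14}, but replace the single linear form
by a Hankel determinant of such forms, whose size is proportional to the other parameters.
Determinantal criteria of irrationality are due to Zudilin \cite{Zu17} and Brown \cite{Br},
and the underlying moment functional goes back to Pr\'evost \cite{Pr}.
The idea that these determinants gain divisibility when the basis is adapted to the residue classes modulo each prime
comes from Fauzan's work on $\zeta(5)$ \cite{Fa}; see also \cite{La}.
The closest work is that of Davidson and Raja \cite{DR}, who prove $\mu(\zeta(3))<4.62$ with an even weight.
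We borrow from them the estimate of the perturbed determinant by one energy inequality with a signed trial measure.
Our weight is not even: all its poles lie on one side of the contour.

Section~\ref{prelude} introduces the functional. The determinants are defined in Section~\ref{arith},
where their arithmetic is studied. Section~\ref{nonvan} shows that four consecutive determinants
have no common zero, Section~\ref{analytic} bounds them near $\zeta(2)$, and Section~\ref{finale} completes the proofs.

\section{Prelude: a rational functional}
\label{prelude}

Let $\cR\subset\Q(t)$ consist of the functions
$$
R(t)=P(t)+\sum_{k\ge1}\frac{C_k}{t-k}
$$
with $P$ a polynomial and the sum finite. With $B_j(x)$ the Bernoulli polynomials, define
$$
\cL(t^j)=B_j(1),\qquad
\cL_X(R)=\cL(P)+\sum_kC_k(H_{k-1}-X),\qquad H_k=\sum_{l=1}^k\frac1{l^2}.
$$
For an odd prime $p$, the von Staudt--Clausen theorem gives
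\begin{equation}
\ord_p\cL(t^j)\ge0\quad\text{if }j<p-1,\qquad \ord_p\cL(t^j)\ge-1\quad\text{for all }j.
\label{staudt}
\end{equation}
For a polynomial in $\Q[Y]$, the symbol $\ord_p$ means the least order of its coefficients.

\begin{lemma}
\label{basic}
Let $R\in\cR$.

\textup{(a)} If $R$ is regular at $t=1$, then $\cL_X\bigl(R(t+1)-R(t)\bigr)=R'(1)$.

\textup{(b)} We have
$$
\cL_{\zeta(2)}(R)=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\Bigl(\frac\pi{\sin\pi t}\Bigr)^2R(t)\,\dd t.
$$

\textup{(c)} If $F$ is an integer-valued polynomial of degree at most $M$, $1\le k\le M$ and $d\mid D_M^2$, then
$D_M^2\,\cL_{Y/d}\bigl(F(t)/(t-k)\bigr)\in\Z[Y]$.
\end{lemma}

\begin{proof}
Part (a) is the pair of identities $B_j(2)-B_j(1)=j$ and $H_{k-2}-H_{k-1}=-(k-1)^{-2}$.

By the residue theorem, the integral in (b) obeys the same rule on polynomials. Every polynomial is a difference,
so (b) holds for polynomials. For $1/(t-k)$ it is \cite[Lemma~2]{Zu14} after the substitution $t\mapsto1-t$;
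that lemma says that the integral equals $\zeta(2)-H_k$ when $R=1/(t+k)$, $k\ge0$.

For (c) we argue as in \cite[Lemma~3]{Zu14}. The polynomial $D_M(F(t)-F(k))/(t-k)$ has degree less than $M$
and integer values at $k+1,\dots,k+M$. It is therefore an integral combination of the $\binom{t-1}l$ with $l<M$,
and (a) gives $\cL\binom{t-1}l=(-1)^l/(l+1)$. The remaining term is $F(k)(H_{k-1}-Y/d)$.
\end{proof}

\begin{lemma}
\label{local}
Let $p$ be an odd prime, and let $R=\prod_{k\in\Z}(t-k)^{\mu_k}\in\cR$ have all its poles in $[1,p^2]$.
Suppose that every residue class $a$ modulo $p$ contains fewer than $p-1$ zeros of $R$, counted with multiplicity,
and satisfies $\sum_{k\equiv a}\mu_k\ge w$, where $w\in\Z$. If $\ord_pd\le2$, then
$$
\ord_p\cL_{Y/d}(R)\ge w-1.
$$
\end{lemma}

\begin{proof}
Let $\Z_p\langle u\rangle$ be the ring of power series over $\Z_p$ whose coefficients tend to zero.
By \eqref{staudt}, $\cL$ extends to it by continuity, and
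\begin{equation}
\cL(S)\in\Z_p\quad\text{if $S$ is congruent modulo $p$ to a polynomial of degree $<p-1$.}
\label{small}
\end{equation}
Fix $a\in\{1,\dots,p\}$ and put $t=a+p(u-1)$. A factor $t-k$ with $k\not\equiv a$ becomes a unit of
$\Z_p\langle u\rangle$ congruent to a constant. A factor with $k\equiv a$ becomes $p(u-l)$ with $l\in\Z$.
Hence $R=p^wF(u)/\prod_l(u-l)$, where $F$ satisfies the condition in \eqref{small}
and the $l$ in the denominator are distinct modulo $p$. Division by this monic denominator shows that
$\ord_pC_k\ge w+1$ for $k\equiv a$, and that
$$
P(t)+\sum_{k\not\equiv a}\frac{C_k}{t-k}=p^wS_a(u),
$$
where $S_a$ again satisfies the condition in \eqref{small}.

Since $a$ is arbitrary, all the $C_k$ have order at least $w+1$. Applying $\cL$ in the variable $u$ and using
\eqref{small}, we get $\ord_p\cL\bigl(P(a+p(u-1))\bigr)\ge w$. The multiplication formula for the Bernoulli polynomials reads
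$$
\cL(P)=\frac1p\sum_{a=1}^p\cL\bigl(P(a+p(u-1))\bigr),
$$
so $\ord_p\cL(P)\ge w-1$. Finally, $\ord_p(H_{k-1}-Y/d)\ge-2$ for $k\le p^2$.
\end{proof}

\section{Arithmetic tale}
\label{arith}

Take
\begin{align*}
(\tau_1,\dots,\tau_8)&=(-13,-8,-3,6,12,17,21,55),\\
(\varepsilon_1,\dots,\varepsilon_8)&=(1,1,1,-1,-1,-1,-1,1),
\end{align*}
and put $\chi(u)=\sum_{\tau_j<u}\varepsilon_j$. This step function takes the values $1,2,3,2,1,0,-1$
between consecutive $\tau_j$ and vanishes elsewhere. For a large integer $N$ set
\begin{align*}
W(t)&=\prod_{k\in\Z}(t-k)^{\chi((k-1/2)/N)}\\
&=\frac{\prod_{k=1-13N}^{17N}(t-k)\,\prod_{k=1-8N}^{12N}(t-k)\,\prod_{k=1-3N}^{6N}(t-k)}{\prod_{k=21N+1}^{55N}(t-k)}.
\end{align*}
It has $59N$ zeros and $34N$ poles. Our object is the polynomial
$$
\Delta_n(X)=\det\bigl(\cL_X(t^{i+j}W)\bigr)_{0\le i,j<n}\in\Q[X],
$$
of degree at most $n$. In this section and in Section~\ref{analytic} we assume that
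\begin{equation}
8N-3\le n\le8N.
\label{range}
\end{equation}

\begin{proposition}
\label{content}
There is a positive rational number $\Phi_N$ with
$$
\log\Phi_N\ge264N^2\log N+(177.55+o(1))N^2
$$
such that $\Phi_N^{-1}\Delta_n(Y/d)\in\Z[Y]$ for all $n$ in \eqref{range} and all $d\mid D_{34N}^2$.
\end{proposition}

Write $v_p=\ord_p\Delta_n(Y/d)$ and $y_+=\max\{y,0\}$. We bound $v_p$ in three ranges of primes,
uniformly in $n$ and $d$.

\begin{lemma}
\label{tiny}
For $p\le10\sqrt N$ we have $v_p\ge264N^2/(p-1)-O(N\log N/\log p)$.
\end{lemma}

\begin{proof}
Passing to the basis $\binom ti$ extracts the factor $\prod_{i<n}i!^2$ from the determinant. Moreover,
$$
\binom ti\binom tjW(t)=\frac{(30N)!\,(20N)!\,(9N)!}{(34N-1)!}\cdot F(t)\cdot\frac{(34N-1)!}{\prod_{k=21N+1}^{55N}(t-k)},
$$
where $F$ is integer-valued of degree at most $75N$ and the last fraction has integer residues.
Apply Lemma~\ref{basic}(c) with $M=75N$ to each entry, and Legendre's formula to the factorials.
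The main term is $(n^2+25Nn)/(p-1)$.
\end{proof}

For $x>0$ and $\lambda\in\Z$ define
$$
e_x(u)=\sum_{l\in\Z}\chi(u+lx),\qquad
T_\lambda(x)=\int_0^x\Bigl\lfloor\tfrac14\bigl(\lambda+2-e_x(u)\bigr)_+^2\Bigr\rfloor\,\dd u.
$$
Comparing jumps and mean values, we see that away from the jumps
\begin{equation}
e_x(u)=\frac{25}x-\sum_{j=1}^8\varepsilon_jB_1\Bigl(\Bigl\{\frac{u-\tau_j}x\Bigr\}\Bigr).
\label{saw}
\end{equation}

\begin{lemma}
\label{middle}
For $p>10\sqrt N$ and every $\lambda\in\Z$ we have $v_p\ge\lambda n-NT_\lambda(p/N)$.
\end{lemma}

\begin{proof}
For $1\le a\le p$, let $e_a$ be the number of zeros minus the number of poles of $W$ in the class of $a$.
This is the value of $e_{p/N}(u)$ for $a-1<Nu<a$. By \eqref{saw}, any two of the $e_a$ differ by at most $8$.
Select the $n$ smallest members of the family
$$
s_{a,i}=e_a-1+2i,\qquad 1\le a\le p,\quad i\ge0,
$$
say those with $i<n_a$. Then $s_{a,i}\le s_{c,n_c}$ for every selected pair $(a,i)$ and every $c$.
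In particular, $n_a\le n/p+5$.

By the Chinese remainder theorem modulo $p$, the polynomials
$$
f_{a,i}=(t-a)^i\prod_{c\ne a}(t-c)^{n_c},\qquad 0\le i<n_a,
$$
form a $\Z_p$-basis of the polynomials of degree less than $n$. We may compute $v_p$ in this basis.
If $f_{a,i}$ has $z$ zeros in the class $c$, then $e_c-1+2z\ge s_{a,i}$.
Therefore, in each class, the number of zeros minus the number of poles of $Wf_{a,i}f_{b,j}$
is at least $1+\frac12(s_{a,i}+s_{b,j})$. Each class contains at most $75N/p+13<p-1$ zeros of this function,
and $\ord_pd\le2$. Lemma~\ref{local} gives
$$
\ord_p\cL_{Y/d}(Wf_{a,i}f_{b,j})\ge\tfrac12(s_{a,i}+s_{b,j}).
$$
Expanding the determinant, we obtain
$$
v_p\ge\sum_a\sum_{i<n_a}s_{a,i}\ge\lambda n-\sum_a\sum_{i\ge0}(\lambda-s_{a,i})_+.
$$
The last inner sum equals $\lfloor\frac14(\lambda+2-e_a)_+^2\rfloor$.
\end{proof}

\begin{lemma}
\label{large}
For $p>34N$ we have
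$$
v_p\ge-\min\{8N,\,(41N-p)_++(43N-p)_+\}-(38N-p)_+.
$$
\end{lemma}

\begin{proof}
Now $d$ is a $p$-adic unit. Let $c_k$ be the residues of $W$, and let $P_j\in\Z[t]$ be the polynomial part of $t^jW$,
which has degree $25N+j$. The entries of our matrix are
$$
\cL(P_{i+j})+\sum_kc_k(H_{k-1}-Y/d)\,k^ik^j.
$$
By \eqref{staudt}, the first term has order at least $-1$, and it is $p$-integral outside the last $(41N-p)_+$ columns.

Each pole $k$ contributes a matrix of rank one. The poles are distinct modulo $p$, so this matrix is $p$-integral if $k\le p$.
If $k>p$, then $\ord_pH_{k-1}=-2$, while $\ord_pc_k$ is at least the multiplicity of $k-p$ as a zero of $W$.
Thus the matrix has order at least $0$ if $k-p\le12N$, at least $-1$ if $k-p\le17N$, and at least $-2$ always.
Since $k\le55N$, at most $(43N-p)_+$ of these matrices fail to be $p$-integral, and at most $(38N-p)_+$ have order $-2$.

Expand the determinant linearly in each column. A nonzero term takes at most one column from each matrix of rank one,
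and the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{content}}]
Let $\Phi_N$ be the product of the prime powers guaranteed, for all $n$ in \eqref{range}, by the three lemmas,
with $\lambda$ chosen as below. Put $x=p/N$.

\emph{The range $10\sqrt N<p\le5N$.}
Squaring \eqref{saw} and integrating, we find that $e_x$ has variance
$$
\frac23+\sum_{i<j}\varepsilon_i\varepsilon_jB_2\Bigl(\Bigl\{\frac{\tau_j-\tau_i}x\Bigr\}\Bigr).
$$
Average Lemma~\ref{middle} over the two values $\lambda+2=\lfloor41/x\rfloor$ and $\lambda+2=\lfloor41/x\rfloor+1$.
For an integer $s$ we have
$\lfloor s_+^2/4\rfloor+\lfloor(s+1)_+^2/4\rfloor\le\frac14(s^2+(s+1)^2-1)$. Completing the square then gives
$$
v_p\ge\frac{264N^2}p-16N-\frac p4\,\Theta(x)-O(N/p),
$$
where
$$
\Theta(x)=\frac12+B_2\Bigl(\Bigl\{\frac{41}x\Bigr\}\Bigr)
+\sum_{i<j}\varepsilon_i\varepsilon_jB_2\Bigl(\Bigl\{\frac{\tau_j-\tau_i}x\Bigr\}\Bigr).
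$$
For $\delta>0$ we have $\int_0^5xB_2(\{\delta/x\})\,\dd x=25\Psi(\delta/5)$, where
$$
\Psi(y)=y^2\int_y^\infty\frac{B_2(\{t\})}{t^3}\,\dd t
=y^2\Bigl(\frac32-\gamma-\log y\Bigr)-y+\frac1{12}+\sum_{1\le l\le y}\frac{(y-l)^2}l
$$
and $\gamma$ is Euler's constant. The values $\Psi((\tau_j-\tau_i)/5)$ add up to less than $0.0316$
over the twelve pairs with $\varepsilon_i=\varepsilon_j$, and to more than $0.0357$ over the other sixteen pairs.
Also $\Psi(41/5)<-0.0019$. Hence
\begin{equation}
\frac14\int_0^5x\Theta(x)\,\dd x<1.525.
\label{tail}
\end{equation}

\emph{The range $5N<p\le34N$.}
We choose $\lambda=\lambda(x)$ according to Table~\ref{tab}.
The function $T_\lambda$ is continuous, and it is linear between consecutive numbers of the form $(\tau_j-\tau_i)/l$
with $l\in\Z$, because the cyclic order of the $\tau_j$ modulo $x$ does not change there.
Evaluating it at those numbers gives the vertices of its graph listed in the table.
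Since $8\int_5^{34}\lambda(x)\,\dd x=484/3$, we obtain
\begin{equation}
\int_5^{34}\bigl(8\lambda(x)-T_{\lambda(x)}(x)\bigr)\,\dd x\ge\frac{484}3-117.7638>43.5695.
\label{mid}
\end{equation}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r|c|l|r}
$\lambda$&range of $x$&vertices $(x,T_\lambda(x))$&$\int T_\lambda\le$\\ \hline
$6$&$[5,\frac{11}2]$&$(5,11)$, $(\frac{68}{13},\frac{209}{13})$, $(\frac{58}{11},\frac{181}{11})$,
$(\frac{43}8,\frac{65}4)$, $(\frac{49}9,\frac{50}3)$, $(\frac{11}2,\frac{35}2)$&$7.5712$\\ \hline
$5$&$[\frac{11}2,\frac{19}3]$&$(\frac{11}2,\frac{19}2)$, $(\frac{29}5,\frac{61}5)$, $(6,12)$, $(\frac{49}8,\frac{49}4)$,&\\
&&$(\frac{25}4,\frac{27}2)$, $(\frac{63}{10},\frac{71}5)$, $(\frac{19}3,\frac{43}3)$&$9.9681$\\ \hline
$4$&$[\frac{19}3,\frac{15}2]$&$(\frac{19}3,\frac{20}3)$, $(\frac{29}4,\frac{45}4)$, $(\frac{15}2,\frac{27}2)$&$11.3056$\\ \hline
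$3$&$[\frac{15}2,\frac{37}4]$&$(\frac{15}2,5)$, $(\frac{37}4,12)$&$14.8750$\\ \hline
$2$&$[\frac{37}4,\frac{47}4]$&$(\frac{37}4,4)$, $(\frac{19}2,4)$, $(\frac{29}3,\frac{14}3)$, $(10,5)$,
$(\frac{47}4,\frac{41}4)$&$16.6771$\\ \hline
$1$&$[\frac{47}4,\frac{33}2]$&$(\frac{47}4,2)$, $(12,1)$, $(\frac{49}4,\frac12)$, $(\frac{25}2,1)$,
$(\frac{63}5,\frac85)$, $(\frac{38}3,\frac53)$,&\\
&&$(\frac{68}5,\frac{27}5)$, $(14,5)$, $(\frac{43}3,5)$, $(\frac{29}2,\frac{11}2)$, $(15,5)$, $(\frac{33}2,8)$&$21.2834$\\ \hline
$0$&$[\frac{33}2,\frac{82}3]$&$(\frac{33}2,0)$, $(19,0)$, $(20,1)$, $(21,3)$, $(\frac{43}2,\frac52)$,&\\
&&$(\frac{68}3,\frac{11}3)$, $(24,1)$, $(\frac{49}2,\frac12)$, $(25,1)$, $(\frac{82}3,8)$&$21.8334$\\ \hline
$-1$&$[\frac{82}3,34]$&$(\frac{82}3,0)$, $(29,0)$, $(30,1)$, $(\frac{63}2,4)$, $(34,4)$&$14.2500$
\end{tabular}
\medskip
\caption{The choice of $\lambda$ and the graph of $T_\lambda$.}
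\label{tab}
\end{table}

\emph{The range $p>34N$.} Lemma~\ref{large} costs nothing for $x\ge43$, and
\begin{equation}
\int_{34}^{43}\bigl(\min\{8,(41-x)_++43-x\}+(38-x)_+\bigr)\,\dd x=57.
\label{top}
\end{equation}

We now sum over all primes, using the prime number theorem and its consequence
$\sum_{p\le y}(\log p)/(p-1)=\log y-\gamma+o(1)$.
Lemma~\ref{tiny} and \eqref{tail}--\eqref{top} give
$$
\frac{\log\Phi_N}{N^2}\ge264(\log5N-\gamma)-80-1.525+43.5695-57+o(1).
$$
As $264(\log5-\gamma)>272.5066$, the proposition follows.
\end{proof}

\section{Interlude: non-vanishing}
\label{nonvan}

We need a nonzero value of $\Delta_n$ at a prescribed rational point.
The argument is a difference version of the classical Wronskian bound for the blocks of a Pad\'e table.

\begin{proposition}
\label{nonzero}
For every $X\in\mathbb C$ there is an $n$ in \eqref{range} with $\Delta_n(X)\ne0$.
\end{proposition}

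\begin{proof}
For a polynomial $g$ write $\Lambda(g)=\cL_X(Wg)$, extended $\mathbb C$-linearly. We have $W(t+1)/W(t)=G_+(t)/G_-(t)$, where
$G_\pm(t)=\prod_{\varepsilon_j=\pm1}(t-\tau_jN)$ are quartic polynomials.
Apply Lemma~\ref{basic}(a) to $W(t)G_-(t-1)g(t)$, which has a multiple zero at $t=1$. This gives
$$
\Lambda\bigl(G_+(t)g(t+1)\bigr)=\Lambda\bigl(G_-(t-1)g(t)\bigr).
$$
Take $g(t)=1/(z+1-t)$, expanded in powers of $1/z$. We find that the formal series
$S(z)=\sum_{j\ge0}\Lambda(t^j)z^{-j-1}$ satisfies
\begin{equation}
G_+(z)S(z)-G_-(z)S(z+1)\in\mathbb C[z].
\label{pearson}
\end{equation}

We claim that if $f\ne0$ has degree $h$, then $\Lambda(t^jf)\ne0$ for some $j\le h+3$.
Otherwise the part $E$ of $fS$ with negative exponents is $O(z^{-h-5})$. By \eqref{pearson},
$$
G_+(z)E(z)f(z+1)-G_-(z)E(z+1)f(z)
$$
is a polynomial. It is also $O(1/z)$, so it vanishes. If $E\ne0$, the series $K=E/f$ thus satisfies
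$$
K(z+1)/K(z)=G_+(z)/G_-(z)=1+25N/z+\dotsb,
$$
and its leading exponent is $25N$. This is impossible, since $K=O(1/z)$.
Hence $E=0$, that is, $\Lambda$ vanishes on all multiples of $f$.

Let $P$ be the product of $f$ and the numerator of $W$. Then $P(t)\overline P(1-t)$ is $W$ times a multiple of $f$,
so $\cL$ annihilates it. But this polynomial equals $|P(t)|^2$ on the line $\Re t=\frac12$,
and Lemma~\ref{basic}(b) shows that its image under $\cL$ is positive. The claim is proved.

Let $h\le8N$ be maximal with $\Delta_h(X)\ne0$, where $\Delta_0=1$. There is a monic $f$ of degree $h$ with
$\Lambda(t^jf)=0$ for $j<h$. Let $J$ be minimal with $\Lambda(t^Jf)\ne0$, so that $h\le J\le h+3$.
In the basis $1,\dots,t^{h-1},f,tf,\dots,t^{J-h}f$, the matrix of the form $\Lambda(g_1g_2)$ is block diagonal.
The first block has determinant $\Delta_h(X)$. The second is anti-triangular, with $\Lambda(t^Jf)$ on the antidiagonal.
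Hence $\Delta_{J+1}(X)\ne0$. By maximality $J\ge8N$, and so $h\ge8N-3$.
\end{proof}

\section{Analytic tale}
\label{analytic}

\begin{proposition}
\label{size}
If $|X-\zeta(2)|\le e^{-194.89N}$, then
$$
\log|\Delta_n(X)|\le264N^2\log N-(170.04+o(1))N^2,
$$
uniformly in $X$.
\end{proposition}

For a real signed measure $\rho$ of compact support, write
$U_\rho(z)=\int\log|z-z'|\,\dd\rho(z')$ and $I(\rho)=\int U_\rho\,\dd\rho$. Set
$$
w(z)=\int\chi(u)\log|z-u|\,\dd u.
$$
The next lemma is the counterpart of \cite[Proposition~4.1]{DR}.

\begin{lemma}
\label{energy}
Let $\rho$ have total mass $8$, finite energy and a continuous potential. Suppose that
\begin{align}
2U_\rho(iy)+w(iy)-2\pi|y|&\le\ell\qquad\text{for real }y,\label{line}\\
2U_\rho(z)+w(z)-A&\le\ell\qquad\text{for }|z|=72.\label{circle}
\end{align}
Then, for $|X-\zeta(2)|\le e^{-AN}$,
$$
\log|\Delta_n(X)|\le264N^2\log N+\bigl(8\ell-I(\rho)+o(1)\bigr)N^2.
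$$
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(b), $\cL_X(t^jW)=\int t^jW\,\dd\nu$, where $2\pi i\,\dd\nu$ equals
$(\pi/\sin\pi t)^2\dd t$ on the line $\Re t=\frac12$ and $(\zeta(2)-X)\,\dd t$ on the circle $|t-\frac12|=72N$.
Andr\'eief's identity gives
$$
\Delta_n(X)=\frac1{n!}\int\prod_{i<j}(t_i-t_j)^2\prod_{i=1}^nW(t_i)\,\dd\nu(t_i).
$$
Put $t=\frac12+Nz$. Comparing sums with integrals of piecewise monotone functions, we get
$\log|W(t)|\le25N\log N+Nw(z)+O(\log N)$, uniformly on both contours.
At $z=iy$ the kernel is at most $4\pi^2e^{-2\pi N|y|}$.
Let $V=w-2\pi|y|$ on the line and $V=w-A$ on the circle. Then
\begin{equation}
|\Delta_n(X)|\le e^{264N^2\log N+O(N\log N)}\int\prod_{i\ne j}|z_i-z_j|\prod_ie^{NV(z_i)}|\dd z_i|.
\label{gas}
\end{equation}

Given $z_1,\dots,z_n$, spread the mass $8/n$ uniformly over each circle $|z-z_i|=1/N$, and call the resulting measure $\rho'$.
A signed measure of compact support, finite energy and mass zero has $I\le0$ \cite[Lemma~I.1.8]{ST}.
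Therefore $I(\rho')\le2\int U_\rho\,\dd\rho'-I(\rho)$.
The logarithm is subharmonic, and $U_\rho$ is uniformly continuous and bounded below, so
$$
\sum_{i\ne j}\log|z_i-z_j|\le\frac{n^2}{64}I(\rho')+n\log N
\le2N\sum_iU_\rho(z_i)-N^2I(\rho)+o(N^2).
$$
After this estimate the variables in \eqref{gas} separate. By \eqref{line} and \eqref{circle},
each contributes at most $e^{(N-1)\ell}\int e^{2U_\rho+V}|\dd z|=O(e^{N\ell})$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{size}}]
We take $\rho=\rho_1+\rho_2$, with $\rho_1$ of mass $k_1$ on the segment $[-ib,ib]$
and $\rho_2$ of mass $k_2$ on the circle $|z|=72$. The parameters are
$$
k_1=6.22,\qquad k_2=1.78,\qquad b=11.5,\qquad s=60.6,
$$
and $U_1$, $U_2$ denote the two potentials.

\emph{The measure on the segment.}
For real $u$ put $h_u=\sqrt{u^2+b^2}$, $\omega_u=b/(|u|+h_u)$ and $\sigma(u)=\chi(u)-2$. We abbreviate
$$
\langle F(u)\rangle=F(3)+F(8)+F(13)+F(6)+F(12)+F(17)+F(21)-F(55).
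$$
Since $\int_{\mathbb R}\log(1+y^2/u^2)\,\dd u=2\pi|y|$, the field on the line is
$$
V(iy)=w(iy)-2\pi|y|=w(0)+\frac12\int_{\mathbb R}\sigma(u)\log\Bigl(1+\frac{y^2}{u^2}\Bigr)\dd u.
$$
The identity $u^2+b^2\cos^2\theta=(b/2\omega_u)^2|1+\omega_u^2e^{2i\theta}|^2$ gives
$$
V(ib\cos\theta)=V_0+\sum_{l\ge1}\frac{(-1)^{l-1}M_l}l\cos2l\theta,
$$
where
\begin{align*}
V_0&=\Bigl\langle u\log\frac{u+h_u}2-h_u+b\Bigr\rangle-4b=-37.9196\dots,\\
M_l&=\int_{\mathbb R}\sigma(u)\omega_u^{2l}\,\dd u
=\frac b2\biggl(\frac{2-\langle\omega_u^{2l-1}\rangle}{2l-1}+\frac{2-\langle\omega_u^{2l+1}\rangle}{2l+1}\biggr).
\end{align*}
With errors below $10^{-4}$,
$$
(M_1,\dots,M_5)=(-4.6246,\ 3.7545,\ 3.2910,\ 2.6778,\ 2.2182).
$$
For $j\ge3$ we have $0<\langle\omega_u^j\rangle<1$, so that $0<M_l<4bl/(4l^2-1)$ for $l\ge2$.

Let $\rho_1$ be the image, under $\theta\mapsto ib\cos\theta$, of the measure
$$
\Bigl(k_1+\sum_{l\ge1}(-1)^{l-1}M_l\cos2l\theta\Bigr)\frac{\dd\theta}\pi,\qquad 0\le\theta\le\pi,
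$$
whose density is square integrable. Write $z=\frac b2(\omega^{-1}-\omega)$ with $|\omega|\le1$. From
$\log|\cos\theta-\cos\theta'|=-\log2-2\sum_{j\ge1}j^{-1}\cos j\theta\cos j\theta'$ and harmonic continuation we obtain
\begin{equation}
U_1(z)=k_1\log\frac b{2|\omega|}+\Re\sum_{l\ge1}\frac{M_l}{2l}\,\omega^{2l}
=k_1\log|z|+\Re\sum_{l\ge1}\frac{2k_1+M_l}{2l}\,\omega^{2l}.
\label{pot}
\end{equation}
The first series converges uniformly, so $U_1$ is continuous. The second is used only for $|\omega|<1$;
its coefficients lie between $0$ and $4.1$, and the first of them exceeds $3.9$. It follows that
\begin{equation}
2U_1(iy)+V(iy)=2k_1\log\frac b2+V_0\qquad\text{for }|y|\le b,
\label{flat}
\end{equation}
and
\begin{equation}
I(\rho_1)=k_1^2\log\frac b2-\sum_{l\ge1}\frac{M_l^2}{4l}
\ge k_1^2\log\frac b2-\sum_{l=1}^5\frac{M_l^2}{4l}-\frac{b^2}{242}>58.421.
\label{I1}
\end{equation}

\emph{The measure on the circle.}
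Let $\rho_2$ be $k_2$ times the harmonic measure of the disc $|z|<72$ at the point $s$. Then
$$
U_2(z)=k_2\log|72-sz/72|\quad(|z|\le72),\qquad U_2(z)=k_2\log|z-s|\quad(|z|\ge72).
$$
Hence $I(\rho_2)=k_2^2\log(72-s^2/72)>9.645$. At the point $s^*=72^2/s$ we have $\omega^2>0.00447$, so \eqref{pot} yields
$$
2\int U_2\,\dd\rho_1=2k_2\Bigl(k_1\log\frac s{72}+U_1(s^*)\Bigr)>2k_2(k_1\log72+0.0174)>94.76.
$$
Together with \eqref{I1} this gives
\begin{equation}
I(\rho)>162.826.
\label{I}
\end{equation}

\emph{The inequality on the line.}
For $|y|\le b$, formula \eqref{flat} shows that the left-hand side of \eqref{line} is at most
$$
2k_1\log\frac b2+V_0+2k_2\log72+k_2\log\Bigl(1+\frac{b^2}{s^{*2}}\Bigr)<\ell:=-0.9027.
$$
By symmetry, it remains to show that it decreases for $y>b$. Put $y=b\cosh v$ and $\eta=\tanh v$. Then
\begin{gather*}
2U_1(iy)=2k_1\Bigl(\log\frac b2+v\Bigr)-\int\sigma(u)\log(1+\omega_u^2e^{-2v})\,\dd u,\\
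u^2+y^2=(b/2\omega_u)^2(1+\omega_u^2e^{2v})(1+\omega_u^2e^{-2v}).
\end{gather*}
Differentiating, we get
\begin{align*}
\frac{\dd}{\dd v}(2U_1+V)
&=2k_1+\int\sigma(u)\Bigl(1-\frac{|u|h_u}{u^2+y^2}\Bigr)\dd u\\
&=\bigl(2k_1+\langle u+b-h_u\rangle-4b\bigr)+\eta^2\int\sigma(u)\frac{|u|}{h_u}\,\frac{y^2}{u^2+y^2}\,\dd u.
\end{align*}
The first bracket equals $-0.679\dots$\,. We have $\sigma=1$ on $(-3,6)$, $\sigma\le-1$ on $(-\infty,-8)$,
and $\sigma\le0$ elsewhere. Since $b^2/h_u^2\le y^2/(u^2+y^2)\le1$, the last integral is at most
$22.5/b-b^2/h_8<-7$. Both formulae for $U_2$ give $\dd U_2/\dd v\le k_2\eta$.
The full derivative is therefore less than $-0.67+3.56\eta-7\eta^2$, which is negative. This proves \eqref{line}.

\emph{The inequality on the circle.}
Let $z=72e^{i\theta}$, $c=1-\cos\theta\in[0,2]$ and $\alpha(u)=u/(72-u)^2$.
Then $|z-u|^2=(72-u)^2(1+144c\,\alpha(u))$, and
$$
\frac1{72}\,\frac{\dd}{\dd c}(w+2U_2)
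=\int\frac{\chi(u)\alpha(u)\,\dd u}{1+144c\,\alpha(u)}+\frac{2k_2\alpha(s)}{1+144c\,\alpha(s)}.
$$
The part of the integral over $[-13,17]$ is at most $\int_{-13}^{17}\chi\alpha\,\dd u<0.043$.
On $(21,55)$ we have $\chi=-1$, and
$$
\int_{21}^{55}\alpha\,\dd u=\frac{48}{17}-\log3>1.72,\qquad 144\int_{21}^{55}\alpha^2\,\dd u<23.
$$
By Jensen's inequality, this part is at most $-1.72/(1+14c)$. The last term is at most $1.67/(1+67c)$. The function
$$
(1+67c)\Bigl(\frac{1.72}{1+14c}-0.043\Bigr)
$$
is concave and exceeds $1.67$ at both $c=0$ and $c=2$. So the derivative is negative, and on the circle
$$
w+2U_2\le\sum_j\varepsilon_j(72-\tau_j)\log(72-\tau_j)-25+2k_2\log(72-s)<132.06+8.664.
$$
On the circle we also have $|\omega|^2<0.0065$, so \eqref{pot} gives $2U_1<2k_1\log72+0.054<53.256$.
Thus $2U_\rho+w<193.98$, and \eqref{circle} holds with $A=194.89$.

By \eqref{I} we have $8\ell-I(\rho)<-170.04$, and Lemma~\ref{energy} finishes the proof.
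\end{proof}

\section{Finale: proofs of the theorems and closing comments}
\label{finale}

\begin{proof}[Proof of Theorems~\textup{\ref{main}} and~\textup{\ref{uniform}}]
Let $r,q,m,d$ be as in Theorem~\ref{uniform}, and put $N=\lceil(\log q)/43.44\rceil$.
Then $m\le34N$, so $d\mid D_{34N}^2$. By Proposition~\ref{nonzero}, there is an $n$ in \eqref{range}
with $\Delta_n(r/(dq))\ne0$. By Proposition~\ref{content}, $\Phi_N^{-1}\Delta_n(Y/d)$ is a polynomial
with integer coefficients and of degree at most $8N$. Hence
$$
\Phi_N^{-1}\Bigl|\Delta_n\Bigl(\frac r{dq}\Bigr)\Bigr|\ge q^{-8N}\ge e^{-347.52N^2}.
$$
If $|\zeta(2)-r/(dq)|\le e^{-194.89N}$, then Propositions~\ref{content} and~\ref{size} bound the left-hand side by
$e^{-(347.59+o(1))N^2}$. This is a contradiction for large $N$. Therefore, for large $q$,
$$
\Bigl|\zeta(2)-\frac r{dq}\Bigr|>e^{-194.89N}\ge e^{-194.89}q^{-4.487}>q^{-4.49}.
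$$
The error terms do not depend on $r$, $m$ or $d$. They come from the prime number theorem, from Legendre's formula,
from Riemann sums and from the modulus of continuity of the explicit function $U_\rho$.
All of these are effective, so $q_0$ is computable. Theorem~\ref{main} is the case $d=1$.
\end{proof}

The statement one would most like to have is Theorem~\ref{main} with the exponent $2+\varepsilon$
and a computable $q_0(\varepsilon)$. We have not proved it, and no argument that is uniform in $d$ as ours is can do so.
Indeed, take $d=D_m^2$ and $Q=\lceil e^{4m/3}\rceil$. Dirichlet's theorem applied to $d\zeta(2)$ gives a fraction $r/q$
with $q\le Q$ and
$$
\Bigl|\zeta(2)-\frac r{dq}\Bigr|<\frac1{dQ}=Q^{-5/2+o(1)}.
$$
Multiplying $r$ and $q$ by a common factor, we may assume that $Q\le q\le2Q$.
So Theorem~\ref{uniform} is false with any exponent below $5/2$.

The points $\tau_j$, the size of the determinant and the trial measure were chosen to keep the verification short.
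We do not claim that they are optimal.

\end{document}
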